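# Exact entanglement islands in many-electron lattices with vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the local entanglement of exact many-electron states in lattices of identical one-electron atoms, in one, two and three dimensions, with arbitrary vacancies and large spacing $d$. We prove that the density matrix built from the conditional waves of electrons found at a given point is a mixture of atomic ground states with explicit weights. For Coulomb interactions this holds for any fixed number of electrons, including spin and exchange, with error $O(1/d)$. For finite-range repulsion and the nodeless ground state, the error is exponentially small in $d$ and independent of the number of atoms. The entanglement islands are thereby identified with the boundaries of the Voronoi cells, and their heights and profiles follow in closed form. A vacancy raises the peak entropy in a triangular lattice, but not in a chain or a square lattice. The local maximum can approach the global entropy only if all atoms lie on one sphere.

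Keywords: spatial entanglement; lattices; conditional wave functions; vacancies

## 1. Introduction

A global entropy says how strongly an electron is entangled with the others, but not where it must be found for this entanglement to appear. A spatial map is obtained by collecting the one-body waves of the electrons found in a given region and evaluating the entropy of their mixture. Christov [1] computed such maps for 1D and 2D lattices with the time-dependent quantum Monte Carlo (TDQMC) method. He observed "entanglement islands": peaks between atoms, bridges in two dimensions, and radial domains around vacancies. He also noted that the local maximum tends toward the global entropy, and that the linear coherence mirrors the entropy.

Prior work had located the peak of the 1D hydrogen molecule [2]. Later, the guide waves of TDQMC were compared with exact conditional waves for two electrons [3]. Most recently, the maps were shown to obey an exact Holevo decomposition for any number of particles [4]. That identity constrains a map without determining it, and the exact maps in [1–4] are numerical results for two particles. For two centres, the switching of the conditional wave at the bond midpoint is also familiar from models of the Kohn–Sham potential [5].

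The difficulty with many electrons is that the islands lie where the density is exponentially small. An approximation that is accurate in energy or in norm gives no information there. Indeed, Heitler–London wave functions can be wrong by factors of order one between distant atoms [6]. Rigorous tail asymptotics are available for an electron far from a single atom [7], whereas here the tails of many atoms compete.

In this work we derive the local density matrix of the exact state throughout the space between the atoms. Theorem 1 covers Coulomb systems, including the potentials of [1] and real hydrogen atoms. Theorem 2 holds at a fixed spacing for lattices of unlimited size. The resulting weights are the stockholder fractions of Hirshfeld [8], corrected for charged sites by a factor of the kind found in [6]. Our tools adapt two known ideas: differential inequalities for the density [9], and the space-time contours used for lattice bosons and quantum spin systems [10].

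Section 2 defines the model and proves three estimates. Section 3 proves the two theorems and applies them to chains, higher-dimensional lattices and coherence. Section 4 discusses their scope.

## 2. Methods

We consider $N\ge2$ electrons and $N$ sites $R_j\in\mathbb R^D$, $D\le3$, at mutual distances of at least $d$. A vacancy is an omitted site together with its electron. With $r_j=|x-R_j|$ and $r(x)=\min_jr_j$, the Hamiltonian in atomic units is

$$H=\sum_{i=1}^N\Big[-\tfrac12\Delta_i+V(x_i)\Big]+\sum_{i<k}w(x_i-x_k),\qquad V(x)=\sum_jv(r_j).\tag{1}$$

The potentials $v\le0\le w$ are radial, and $w$ exceeds a positive constant near the origin. The atom $-\frac12\Delta+v$ has a normalized ground state $u>0$ with energy $-I=-\kappa^2/2<0$ and a spectral gap $g>0$. We treat two classes.

- **Coulomb class.** At infinity $v=-Z/r+O(r^{-2})$ and $w=q/r+O(r^{-2})$. Both are bounded, except that $O(1/r)$ singularities at the origin are allowed for $D=3$. The sites are $R_j=dX_j$ with fixed $X_j$. The potentials of [1] have $Z=0$, $q=1$, and hydrogen has $Z=q=1$.
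- **Screened class.** Both potentials are bounded, $v$ decays exponentially, and $w$ has finite range. The number and positions of the sites are arbitrary. Here $Z=q=0$.

Throughout, $d$ is large, $C$ and $c$ are positive constants, and $\epsilon_d$ denotes any quantity bounded by $Ce^{-cd}$. In the screened class no constant depends on $N$ or on the positions.

The radial equation gives [11]

$$u(r)\sim A_0\,r^{Z/\kappa-(D-1)/2}e^{-\kappa r},\qquad u'/u=-\kappa+O\big(1/(1+r)\big).\tag{2}$$

Write $u_j=u(r_j)$. For $\eta=O(1/d)$, the separation of the sites implies

$$\sum_{l:\,r_l\ge d/3}|v(r_l)|\le \frac Cd,\qquad \sum_{j\ne l}u_je^{\eta r_j}\le\epsilon_d\,u_l\quad\text{if }r_l<d/3.\tag{3}$$

In the screened class the first bound improves to $\epsilon_d$.

Let $B_j$ be the ball of radius $\alpha d$ about $R_j$, where $\alpha\le1/20$ is a constant fixed in Lemma 3. Let $\hat u_j\ge0$ be $u_j$ cut off smoothly between the radii $\alpha d/2$ and $\alpha d$, and normalized. Its projector $P_j$ differs from $|u_j\rangle\langle u_j|$ by $\epsilon_d$. Put $P=\sum_jP_j$ and $h_V=-\frac12\Delta+V$. The IMS localization formula [12], with cutoffs varying between $r_j=d/4$ and $r_j=d/3$, gives

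$$h_V+I\ge g(1-P)-C/d.\tag{4}$$

**Local density matrices.** Let $\Psi$ be a normalized eigenfunction with energy $E$. It may carry spin indices, and $|\Psi|$ is assumed symmetric, as it is for fermions and bosons. Set $Y=(x_2,\dots,x_N)$ and $F(x,Y)=\sqrt N\,\Psi(x,Y)$. We regard $F(x)$ as a vector in the Hilbert space of $Y$ and the spins. It is continuous in $x$ because $\Psi\in H^2$, and $n(x)=\|F(x)\|^2$ is the electron density.

Let $\sigma_Y$ be the projector on the normalized conditional wave $F(\cdot,Y)$, traced over spin. The local density matrices at a point $x$ and in a zone $A$ are

$$\rho_x=\frac1{n(x)}\int|F(x,Y)|^2\sigma_Y\,dY,\qquad\rho_A=\frac{\int_An(x)\rho_x\,dx}{\int_An(x)\,dx}.\tag{5}$$

This is Eq. (9) of [1] for exact conditional waves and infinitely many walkers, as formulated in [3,4]. We use the entropies $S_L(\rho)=1-\mathrm{Tr}\rho^2$ and $S(\rho)=-\mathrm{Tr}\rho\ln\rho$.

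Let $H_{N-1}$ describe $N-1$ electrons on the same $N$ sites. Then

$$H-E=h_V+K+W(x),\qquad K=H_{N-1}-E,\qquad W(x)=\sum_{k\ge2}w(x-x_k)\ge0.\tag{6}$$

The first estimate carries accuracy near the atoms out into the tails. Define $\Theta_\eta=\sum_ju_je^{\eta r_j}$. Fix $r_0$ such that $|v|\le I/2$ and $-u'/u-(D-1)/2r\ge3\kappa/4$ for $r\ge r_0$.

**Lemma 1.** *Suppose that $K\ge I-b/d$, and that $G\in H^2$ satisfies*

$$\|(H-E)G(x)\|\le\frac\epsilon d(1+|V|)\,\Theta_{b/d}(x),\qquad\int_{r_j<r_0+1}\|G(x)\|^2dx\le\epsilon^2\quad\text{for all }j.$$

*Then $\|G(x)\|\le C\epsilon\,\Theta_{b'/d}(x)$ everywhere, with $C$ and $b'$ independent of $d$ and $\epsilon$.*

*Proof.* Put $y=\|G\|$ and $y_s=(y^2+s^2)^{1/2}$. We have $y_s\Delta y_s\ge\mathrm{Re}\langle G,\Delta G\rangle$. Inserting (6) and letting $s\to0$ gives, in the weak sense,

$$\mathcal Ly:=(h_V+I-b/d)\,y\le\frac\epsilon d(1+|V|)\,\Theta_{b/d}.$$

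The local boundedness theorem for subsolutions [13] then yields $y\le C\epsilon$ where $r(x)\le r_0$.

Take $\eta=b'/d$. For $r_j\ge r_0$,

$$\Big(-\tfrac12\Delta+v(r_j)+I\Big)u_je^{\eta r_j}=\eta\Big(-\frac{u'}u-\frac{D-1}{2r_j}-\frac\eta2\Big)u_je^{\eta r_j}\ge\frac{\kappa\eta}2\,u_je^{\eta r_j}.$$

By (3), the potentials of the other sites contribute at most $C\Theta_\eta/d$ to the sum over $j$, with $C$ independent of $b'$ for large $d$. Choosing $b'\ge b$ large enough, we get $\mathcal L\Theta_\eta\ge\Theta_\eta/d$ in the region $r(x)>r_0$.

For a large constant $C_1$, the function $y-C_1\epsilon\Theta_\eta$ is therefore a subsolution in this region and is nonpositive on its boundary. The potential $V+I-b/d$ is positive there. Testing against the positive part of the function shows that this part vanishes. ∎

The second estimate passes from amplitudes to density matrices. The vector $\Phi_j$ will describe the other electrons when site $j$ is empty.

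**Lemma 2.** *Put $\mathcal R_j=F-\hat u_j\Phi_j$, and suppose that for all $j$ and $l\ne j$*

$$\big|\|\Phi_j\|-1\big|\le\epsilon,\qquad\int|\Phi_j||\Phi_l|\,dY\le\epsilon,\qquad\int|\Phi_j(Y)|\,\|\mathcal R_j(\cdot,Y)\|\,dY\le\epsilon.\tag{7}$$

*Let $f_j\ge0$ and $f^2=\sum_jf_j^2>0$. Assume that $\sum_jf_j\le Mf$ and $\|F(x)-\sum_jf_j\Phi_j\|\le\epsilon f$. Then for small $\epsilon$,*

$$\Big|\frac{n(x)}{f^2}-1\Big|+\Big\|\rho_x-\sum_j\frac{f_j^2}{f^2}P_j\Big\|_1\le C_M\,\epsilon.$$

*Proof.* Expanding the square and using the Cauchy–Schwarz inequality gives

$$\int\Big||F(x,Y)|^2-\sum_jf_j^2|\Phi_j(Y)|^2\Big|\,dY\le C_M\epsilon f^2.$$

Let $s_j(Y)^2=\mathrm{Tr}\,\sigma_Y(1-P_j)$. Then $s_j$ is the sine of the angle between $F(\cdot,Y)$ and the range of $P_j$. This is at most the sine of the angle between $F(\cdot,Y)$ and $\hat u_j\Phi_j(Y)$. Hence

$$s_j(Y)\,|\Phi_j(Y)|\le\|\mathcal R_j(\cdot,Y)\|.\tag{8}$$

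Since $\|\sigma_Y-P_j\|_1\le2s_j$ [14], we obtain $\int|\Phi_j|^2\|\sigma_Y-P_j\|_1dY\le2\epsilon$. Inserting both estimates in (5) proves the claim. ∎

The third estimate is needed only for independence of $N$. It expresses that the screened system is a Mott insulator, and is a continuum analogue of results in [10].

Tile space by cubes of side $d/2$, so that each contains at most one site. Let $N_{\mathcal B}$ be the number of electrons in a ball $\mathcal B$. Call a configuration *regular in $\mathcal B$* if every electron in $\mathcal B$ lies in some $B_l$, and each $B_l$ meeting $\mathcal B$ holds exactly one electron.

**Lemma 3.** *In the screened class without spin, let $E=\inf\mathrm{spec}\,H$.*

*(a) $K\ge I-C/d$, and $H$ has a unique positive ground state $\Psi$.*

*(b) For fixed $p\ge0$ and balls of radius $O(d)$, the distribution $\Psi^2$ satisfies $\mathbb E N_{\mathcal B}^p\le C$ and $\mathbb E[N_{\mathcal B}^p;\text{ not regular in }\mathcal B]\le\epsilon_d$.*

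*(c) For every cube $Q$ and site $j$,*

$$\int\hat u_j(x)\int_Q\langle F(x),F(x')\rangle\,dx'\,dx\le e^{Cd-c\,\mathrm{dist}(Q,R_j)}.$$

*Proof.* Let $\phi_j=u_j1_{B_j}$, and let $\Omega$ be the bosonic state with one particle in each $\phi_j$. By the Feynman–Kac formula,

$$\mathcal Z=\langle\Omega,e^{-2md(H+NI)}\Omega\rangle$$

is a positive integral over unordered families of $N$ paths in the time interval $[-md,md]$. One path starts and one ends in each $B_j$.

Divide time into $2m$ steps of length $d$, which cuts the paths into segments. A segment is *tame at $j$* if it starts and ends in $B_j$ and stays in $r_j<d/4$. All other segments are *wild*. A wild segment *touches* every cube within distance $d/2$ of it. Let $\nu$ denote the number of cubes within that distance of a segment.

*Step 1: one-body kernels.* Let $T_j$ be the contribution of the segments tame at $j$ to the kernel of $e^{-d(h_V+I)}$.

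The Dirichlet problem in $r_j<d/4$ has lowest eigenvalue $-I+O(\epsilon_d)$ and a gap of at least $g/2$. Its ground state is within $\epsilon_d$ of $u_j$ in $L^2$ and, by elliptic regularity, uniformly on $r_j\le d/8$. Its semigroup at time one is bounded from $L^2$ to $L^\infty$. Therefore $|T_j(x,x')-u_j(x)u_j(x')|\le Ce^{-c_0d}$ on $B_j\times B_j$, with $c_0$ independent of $\alpha$.

Fix $\alpha<c_0/4\kappa$. Since $u_j\ge e^{-2\kappa\alpha d}$ on $B_j$,

$$\tfrac12\phi_j(x)\phi_j(x')\le T_j(x,x')\le2\phi_j(x)\phi_j(x'),\qquad\|T_j-P_j\|\le\epsilon_d.\tag{9}$$

Eq. (4), the bound $\|(h_V+I)P\|\le\epsilon_d$ and Duhamel's formula give $\|e^{-d(h_V+I)}-P\|\le\epsilon_d$. Subtracting the direct sum of the $T_j$ shows that the kernel of the wild segments has norm at most $\epsilon_d$.

Next, the kernel of all segments, weighted by $e^{d\nu}$, has norm at most $e^{Cd}$. To see this, let $\ell$ count the successive displacements of a segment by a distance $d$, so that $\nu\le C(1+\ell)$. The Laplace transform of the Brownian exit time gives

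$$\mathrm{Prob}(\ell\ge k)\le e^{\beta d}\big(Ce^{-c\sqrt\beta\,d}\big)^k.$$

A large constant $\beta$, the boundedness of $V$ and the Schur test give the stated norm.

Hölder's inequality between the last two kernels now yields a constant $\lambda>0$ for which *the wild kernel weighted by $e^{\lambda d(\nu+1)}$ has norm at most one*.

Two electrons on one isolated atom have energy at least $-2I+U_0$ with $U_0>0$, because the atom has a gap and $\langle u\otimes u,w\,u\otimes u\rangle>0$. We also require $\lambda\le U_0/4$.

*Step 2: clusters.* A *block* is a cube during one time step. It is *bad* if a wild segment of that step touches the cube, or if the cube contains a site whose number of tame segments is not one. Otherwise it is good. *Clusters* are the connected components of the union of the closed bad blocks.

A segment belongs to a cluster $\gamma$ if it is wild and touches $\gamma$, or if it is tame at a site whose block lies in $\gamma$. Once $d/4$ exceeds the range of $w$, the definitions give three facts.

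1. Segments of different clusters do not interact, and tame segments in good blocks interact with nothing.
2. A segment of $\gamma$ is continued either by a segment of $\gamma$, or by the tame segment of a good block whose site lay in $\gamma$ in the adjacent step.
3. One path enters $\gamma$ whenever a site enters it, and one leaves whenever a site leaves. Thus in each step $\gamma$ has as many segments as sites.

*Step 3: one time step.* Let $\mathcal Q$ be a finite set of cubes containing $M$ sites. Propagate $M-\delta$ particles for one step, with $\delta\in\{0,1\}$. Retain the configurations whose tame segments sit at these sites, and in which all but $\mu$ prescribed cubes of $\mathcal Q$ are bad. We claim that the resulting operator satisfies

$$\|T_{\mathcal Q}\|\le4^{|\mathcal Q|}e^{-\lambda d(|\mathcal Q|-\delta-\mu)}.\tag{10}$$

Choose the wild particles, in at most $2^{|\mathcal Q|}$ ways, and drop their interactions. This increases the kernel because $w\ge0$. Let $n_j$ be the numbers of tame particles and $J=\sum_j(n_j-1)_+$. The number of empty sites is $J+\delta$ plus the number of wild particles. Counting bad cubes therefore gives

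$$|\mathcal Q|-\mu\le\sum_{\rm wild}(\nu_i+1)+2J+\delta.$$

Bound the indicator of this inequality by the exponential of $\lambda d$ times the right side minus the left side. By Step 1, each wild particle then contributes a norm of at most one.

The operator of the tame particles is a direct sum over their assignments to sites. Grouping them in pairs shows that $n_j$ particles at one site have energy at least $-n_jI+(n_j-1)_+U_0/2-n_j\epsilon_d$. Each summand thus has norm at most $2^{|\mathcal Q|}e^{-dU_0J/2}$, which absorbs $e^{2\lambda dJ}$. This proves (10).

*Step 4: removing a cluster.* Fix the set $\Gamma$ of bad blocks and a cluster $\gamma$ of $\Gamma$, with $|\gamma|$ blocks. In the good blocks that directly precede or follow $\gamma$, replace $T_j$ by $\phi_j\otimes\phi_j$. By (9) this changes any weight by a factor of at most $C^{|\gamma|}$. By Step 2 the integral over the segments of $\gamma$ then factors out.

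This factor is bounded by a product of the norms (10), one for each step. The steps are joined by operators that create a particle in $\phi_j$ when $B_j$ is empty, or annihilate one in $\phi_j$ when $B_j$ holds exactly one. These have norm at most one.

For the bad set $\Gamma\setminus\gamma$ the remaining factor is the same. The blocks of $\gamma$ now contribute factors $\langle\phi_j,T_j^k\phi_j\rangle\ge8^{-k}$, one for each run of $k$ steps that a site spends in $\gamma$. Summing over $\Gamma$ gives

$$\mathrm{Prob}(\gamma\text{ is a cluster})\le(Ce^{-\lambda d})^{|\gamma|}.\tag{11}$$

We also use that at most $C^s$ clusters of $s$ blocks contain a given block.

*Step 5: conclusions.* For (a), omit $\phi_1$ from $\Omega$ and call the corresponding $(N-1)$-particle integral $\mathcal Z'$. The first block of site 1 is bad, and its cluster has one segment fewer than it has sites. This deficit is conserved, so the cluster spans all $2m$ steps and contains the last block of site 1. Removing it produces an $N$-particle configuration. Using (10) with $\delta=1$,

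$$\mathcal Z'/\mathcal Z\le\sum_{s\ge2m}C^se^{-\lambda d(s-2m)}\le2C^{2m}.$$

The semigroups improve positivity, so the growth rates of $\mathcal Z$ and $\mathcal Z'$ give the bottoms of the spectra. Hence $K\ge I-C/d$. The HVZ and Perron–Frobenius theorems [12] give the ground state, and the normalized vector $e^{-mdH}\Omega$ converges to it.

For (b), consider the $O(1)$ blocks within distance $d$ of $\mathcal B$ in the step starting at time zero. If all are good, the configuration is regular in $\mathcal B$. In any case, $N_{\mathcal B}$ is at most $C$ plus the sizes of the clusters containing these blocks. Sum (11) and let $m\to\infty$.

For (c), insert $a^\dagger(\hat u_j)a(1_Q)$ at time zero, so that one path ends in $Q$ and another starts in $B_j$. In the two adjacent steps, declare bad all cubes within $d/2$ of $Q$ or of $R_j$. This exempts $O(1)$ cubes in (10).

The two endpoints belong to the same cluster, since otherwise a deficit would persist to the final time. That cluster has size $s\ge c\,\mathrm{dist}(Q,R_j)/d$, and on its particles the inserted operator has norm at most $s\,d^{D/2}$. Removing the cluster bounds the ratio to $\mathcal Z$ by

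$$\sum_{s\ge c\,\mathrm{dist}(Q,R_j)/d}C^s\,s\,d^{D/2}e^{-\lambda d(s-C)}.$$

This gives (c) as $m\to\infty$. ∎

## 3. Results

An electron that leaves site $j$ moves in the potential of the other atoms,

$$U_j(x)=\frac{q-Z}d\sum_{l\ne j}\zeta(r_l/d).$$

Here $\zeta$ is smooth, constant near zero, and equal to $1/s$ for $s\ge1/3$. This regularization does not affect the sites nearest to $x$. Define

$$\theta_j(x)=\frac{r_j}\kappa\int_0^1\big[U_j(R_j+t(x-R_j))-U_j(R_j)\big]dt,\qquad f_j=u_je^{-\theta_j},\qquad p_j=\frac{f_j^2}{\sum_lf_l^2}.\tag{12}$$

For neutral atoms ($q=Z$) and in the screened class, $\theta_j=0$. Fix any $\Lambda>0$. The region $r(x)\le\Lambda d$ includes the bonds and all voids of radius up to $\Lambda d$.

**Theorem 1 (Coulomb lattices).** *There are $g_0,C,d_0>0$ with the following property. For $d\ge d_0$, every eigenfunction with symmetric $|\Psi|$ and $E\le-NI+g_0$ satisfies, for all $x$ with $r(x)\le\Lambda d$,*

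$$\Big\|\rho_x-\sum_jp_j(x)P_j\Big\|_1\le\frac Cd,\qquad\Big|S(\rho_x)+\sum_jp_j\ln p_j\Big|\le\frac{C\ln d}d.\tag{13}$$

*Moreover, $n=(1+O(1/d))\sum_jf_j^2$ there. These states include the nodeless ground state and the lowest fermionic state of each total spin.*

*Proof. Step 1: approximation in norm.* Let $\Pi$ project on the span of the products $\prod_i\hat u_{\pi(i)}(x_i)$ over permutations $\pi$, with arbitrary spins. Put

$$E_0=-NI+\sum_{j<l}\frac{q-2Z}{|R_j-R_l|}.$$

The products have disjoint supports. Expanding the interatomic potentials about the sites gives $\|(H-E_0)\Pi\|\le Cd^{-2}$. In the same way, $H_{N-1}$ equals $E_0+I-U_j(R_j)$ up to $O(d^{-2})$ on the products with site $j$ empty.

For a pair of electrons, let $\mathbb P=P\otimes P$ and $w_1=\min(w,1)$. Then

$$w\ge w_1\ge\tfrac12\mathbb Pw_1\mathbb P-(1-\mathbb P)\ge c\sum_jP_j\otimes P_j-(1-\mathbb P).$$

For $0<s\le1$ we have $w\ge sw_1$. Use this for every pair, with $s=\min(1,g/2N)$, and add (4). The result is

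$$H+NI\ge\frac g2\sum_i\big(1-P^{(i)}\big)+cs\sum_{i<k}\sum_jP_j^{(i)}P_j^{(k)}-\frac Cd\ge3g_0(1-\Pi)-\frac Cd.$$

The last inequality holds for some $g_0>0$ because the projectors commute and vanish simultaneously only on the range of $\Pi$. By the min–max principle, the states named in the theorem exist and lie in the stated energy range.

On the range of $1-\Pi$ we have $H-E\ge g_0$. Projecting the eigenvalue equation on the two subspaces gives

$$\|(1-\Pi)\Psi\|\le Cd^{-2},\qquad|E-E_0|\le Cd^{-2}.\tag{14}$$

Also $K\ge I-C/d$, by (4) and $w\ge0$.

Write $\sqrt N\,\Pi\Psi=\sum_j\hat u_j(x)\Phi_j(Y)$. The $\Phi_j$ have disjoint supports. By the symmetry of $|\Psi|$ and (14), $\|\Phi_j\|^2$ is within $O(d^{-2})$ of the mean number of electrons in $B_j$, which is $1+O(d^{-2})$. Thus (7) holds with $\epsilon=Cd^{-2}$.

*Step 2: the tails.* Let $F_0=\sum_jf_j\Phi_j$. From (6),

$$\begin{aligned}(H-E)f_j\Phi_j={}&\Big[\big(-\tfrac12\Delta+v(r_j)+I+U_j-U_j(R_j)\big)f_j\Big]\Phi_j\\&+f_j\big[K-I+U_j(R_j)\big]\Phi_j+f_j\Big[\sum_{l\ne j}v(r_l)+W(x)-U_j(x)\Big]\Phi_j.\end{aligned}$$

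By construction $\kappa\,\partial_r\theta_j=U_j-U_j(R_j)$, where $\partial_r$ is radial about $R_j$. The first bracket therefore equals

$$f_j\Big[(u'/u+\kappa)\,\partial_r\theta_j+\tfrac12\Delta\theta_j-\tfrac12|\nabla\theta_j|^2\Big].$$

In the variable $z=(x-R_j)/d$, the function $\theta_j$ is $|z|$ times a smooth function that vanishes at $z=0$ and is bounded together with its derivatives. Consequently

$$|\theta_j|\le C\min(|z|,|z|^2),\qquad|\partial_r\theta_j|\le Cr_j/d^2,\qquad|\nabla\theta_j|^2+|\Delta\theta_j|\le C(1+|z|)^2/d^2.$$

With (2), the first term has norm at most $Cd^{-2}u_je^{br_j/d}$ for some constant $b$.

The second term has norm at most $Cd^{-2}f_j$, by Step 1. The same bound holds for the third when $r_l\ge d/3$ for all $l\ne j$, by expanding $w(x-x_k)$ about the site occupied by electron $k$. If instead some $r_l<d/3$, then $f_j\le\epsilon_du_l$ by (3), and the bracket acting on $\Phi_j$ has norm at most $C(1+|V|)$. Altogether,

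$$\|(H-E)(F-F_0)(x)\|\le Cd^{-2}(1+|V|)\,\Theta_{b/d}.$$

On the balls $r_j<r_0+1$, the $L^2$ norm of $F-F_0$ is $O(d^{-2})$ by (14). Lemma 1 now gives

$$\|F(x)-F_0(x)\|\le Cd^{-1}\Theta_{b'/d}(x).\tag{15}$$

For $r(x)\le\Lambda d$ all $r_j$ are $O(d)$, so $\Theta_{b'/d}\le Cf$. Lemma 2 proves the first bound in (13) and the density formula.

*Step 3: the von Neumann entropy.* In infinite dimension this needs an additional estimate. By (8), (14) and (15),

$$\delta:=\mathrm{Tr}\,\rho_x(1-P)\le Cd^{-2}.$$

Let $\rho'$ and $\tau$ be the normalized compressions of $\rho_x$ to the ranges of $P$ and $1-P$. Apply the entropy inequalities for mixtures [14] to $\rho_x=\rho_x^{1/2}P\rho_x^{1/2}+\rho_x^{1/2}(1-P)\rho_x^{1/2}$. They give

$$0\le S(\rho_x)-(1-\delta)S(\rho')\le\delta S(\tau)-\delta\ln\delta-(1-\delta)\ln(1-\delta).$$

Fannes' inequality in dimension $N$ [14] gives $S(\rho')=-\sum_jp_j\ln p_j+O(\ln d/d)$. It remains to bound $\delta S(\tau)$.

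Let $\mathcal O=1-\Delta+|x|^2$ and $\psi=F(\cdot,Y)$. The Sobolev and Jensen inequalities give

$$|\psi(x)|^2\le C\|\mathcal O\psi\|^{3/2}\|\psi\|^{1/2},\qquad\mathrm{Tr}\,\sigma_Y\mathcal O^{1/2}\le\big(\|\mathcal O\psi\|/\|\psi\|\big)^{1/2}.$$

Hence $n(x)\,\mathrm{Tr}\rho_x\mathcal O^{1/2}\le C\|\mathcal OF\|^2\le Cd^4$, where we used (15) and the uniform $H^2$ bound on $\Psi$. Since $n(x)\ge e^{-Cd}$ and $\|\mathcal O^{1/2}P\|\le Cd$, it follows that $\delta\,\mathrm{Tr}\,\tau\mathcal O^{1/2}\le e^{Cd}$. Finally, the Gibbs variational inequality gives

$$S(\tau)\le\ln\mathrm{Tr}\,\mathcal O^{-4}+4\,\mathrm{Tr}\,\tau\ln\mathcal O\le C+8\ln(e^{Cd}/\delta).$$

Thus $\delta S(\tau)\le C/d$. ∎

**Theorem 2 (lattices of any size).** *In the screened class there are $C,c,d_0>0$, depending only on $v,w,D$ and $\Lambda$, with the following property. For $d\ge d_0$, every $N$ and every arrangement of the sites, the nodeless ground state satisfies, for all $x$ with $r(x)\le\Lambda d$,*

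$$\Big\|\rho_x-\sum_jp_j(x)P_j\Big\|_1\le Ce^{-cd},\qquad p_j=\frac{u_j^2}{\sum_lu_l^2}.\tag{16}$$

*Moreover, $n=(1+O(e^{-cd}))\sum_ju_j^2$ there.*

*Proof. Step 1: hole states.* Take $\Phi_j=\int\hat u_j(x)F(x)\,dx\ge0$, so that $\Phi_j(Y)^2\le\int_{B_j}F(x,Y)^2dx$. In a configuration that is regular in the relevant balls, removing the electron in $B_j$ leaves no electron within interaction range of $B_j$. Nor does it leave one within range of a point at distance $d/3$ or more from all other sites. Lemma 3(b) therefore gives

$$\int_{B_j}\|WF\|^2dx\le\epsilon_d,\qquad\|W(x)\Phi_j\|\le\begin{cases}\epsilon_d&\text{if }r_l\ge d/3\text{ for all }l\ne j,\\C&\text{always.}\end{cases}\tag{17}$$

Multiplying $(H-E)F=0$ by $\hat u_j$ and integrating over $x$,

$$(K-I)\Phi_j=-\int\big[(h_V+I)\hat u_j+\hat u_jW(x)\big]F(x)\,dx.$$

Thus $\|(K-I)\Phi_j\|\le\epsilon_d$, and with (17) also $\|(H-E)\hat u_j\Phi_j\|\le\epsilon_d$.

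For a real cutoff $\chi(x)$ we have the identity

$$\langle\chi F,(H-E)\chi F\rangle=\tfrac12\int|\nabla\chi|^2n\,dx.\tag{18}$$

Choose $\chi=1$ on $B_j$, with support in $r_j<2\alpha d$. By Lemma 3(b), the right side is at most $\epsilon_d$ and $\|\chi F\|^2=1+O(\epsilon_d)$. The function $G_j=\chi F-\hat u_j\Phi_j$ then satisfies $\langle G_j,(H-E)G_j\rangle\le\epsilon_d$.

Since $PG_j=0$, Eq. (4) and Lemma 3(a) bound this form below by $g\|G_j\|^2/2$. Therefore

$$\|G_j\|\le\epsilon_d,\qquad\|\Phi_j\|=1+O(\epsilon_d).\tag{19}$$

*Step 2: localization of the conditional waves.* We prove the last bound in (7). On $B_j$ it follows from (19).

Consider next a cube $Q$ not meeting $B_j$. Since $K+W\ge0$, Eq. (18) and Lemma 3(b) give $\int_Q(\|F\|^2+\|\nabla F\|^2)\,dx\le C$. Nash's inequality states that

$$\|\psi\|_{L^2(Q)}\le C\|\psi\|_{L^1(Q)}^\vartheta\|\psi\|_{H^1(Q)}^{1-\vartheta},\qquad\vartheta=\frac2{D+2}.$$

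Using it with Hölder's inequality, the positivity of $F$ and Lemma 3(c), we find

$$\int\Phi_j\|F(\cdot,Y)\|_{L^2(Q)}\,dY\le Ce^{\vartheta(Cd-c\,\mathrm{dist}(Q,R_j))}.$$

The cubes farther than $\Lambda_1d$ from $R_j$ thus contribute $\epsilon_d$ in total, if $\Lambda_1$ is a large constant.

Let $A$ be the remaining region outside $B_j$. Split the $Y$ integral according to whether $Y$ has an electron in $B_j$. Where it does, $\int\Phi_j^2\,dY\le\epsilon_d$. Where it does not, $\int\!\int_AF^2\,dx\,dY\le\epsilon_d$. Both bounds follow from Lemma 3(b), and the Cauchy–Schwarz inequality completes the estimate.

Since $\Phi_l=\int\hat u_l\mathcal R_j\,dx$ for $l\ne j$, the middle bound in (7) follows as well. So (7) holds with $\epsilon=\epsilon_d$.

*Step 3: the tails.* For $F_0=\sum_ju_j\Phi_j$,

$$(H-E)F_0=\sum_ju_j\Big[K-I+\sum_{l\ne j}v(r_l)+W(x)\Big]\Phi_j.$$

By (3) and Step 1, its norm is at most $\epsilon_d\Theta_0(x)$. By (19), the $L^2$ norm of $F-F_0$ on each ball $r_j<r_0+1$ is at most $\epsilon_d$. Lemma 1 gives $\|F-F_0\|\le\epsilon_d\Theta_{b'/d}$.

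If $r(x)\le\Lambda d$, only boundedly many sites have $r_j\le r(x)+d$, and the others are exponentially smaller in total. Hence $\Theta_0\le\Theta_{b'/d}\le Cu(r(x))\le Cf$, and Lemma 2 applies. ∎

**The island law.** Both theorems give

$$S_L(\rho_x)=1-\sum_jp_j(x)^2,\tag{20}$$

up to their respective errors. By (5), the same holds for any zone $A$ inside $r\le\Lambda d$, with weights proportional to $\int_Af_j^2$.

Within these errors, the entropy is exponentially small in the difference between the distances to the two nearest atoms. The islands are therefore the boundaries of the Voronoi cells.

Suppose that a point $x_0$ has exactly $k\ge2$ nearest sites, in the unit directions $e_j$, and that all others are farther by at least $cd$. For bounded $z$, Eq. (2) gives, up to $O(1/d)$,

$$p_j(x_0+z)=\frac{e^{2\kappa e_j\cdot z-2\theta_j(x_0)}}{\sum_{l=1}^ke^{2\kappa e_l\cdot z-2\theta_l(x_0)}}.\tag{21}$$

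The limiting linear entropy is at most $1-1/k$. It takes this value at $x_0$ whenever the $\theta_j(x_0)$ coincide, in particular for neutral atoms and in the screened class.

**One dimension.** Between neighbouring atoms 1 (left) and 2 (right), at displacement $z$ from the midpoint,

$$S_L=\tfrac12\,\mathrm{sech}^2(2\kappa z+\theta_1-\theta_2)+O(1/d).\tag{22}$$

An ordinary bond and a vacancy thus carry peaks of the same height and width. The higher peak at the vacancy reported in [1] does not survive in the exact pointwise map at large $d$. It must originate in the finite spacing, the zone averaging or the guide-wave approximation.

The Coulomb factor remains finite as $d\to\infty$. For the potentials of [1] and atoms at $0,d,2d$, Eq. (12) gives, at the first midpoint,

$$\kappa\theta_1=\ln\tfrac83-\tfrac34,\qquad\kappa\theta_2=\ln3-1.$$

The peak is displaced toward the outer atom by $(\frac14-\ln\frac98)/2\kappa^2$. A Heitler–London wave function misses this displacement.

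By (14), the global density matrix is $N^{-1}\sum_jP_j+O(d^{-2})$, so its linear entropy tends to $1-1/N$. For a diatomic molecule the local maximum therefore tends to the global value, which proves the observation of [1] for the exact state. In general, the bound $1-1/k$ shows that this requires all atoms to be equidistant from one point. For a chain of eight atoms the two limits are $1/2$ and $7/8$.

**Two and three dimensions.** The common boundary of two cells is a ridge of height $1/2$, which is the bridge seen in [1]. Around a vacancy in the square lattice, with equal $\theta_j$, Eq. (21) gives the limit

$$S_L=1-\frac{\cosh4\kappa z_1+\cosh4\kappa z_2}{2(\cosh2\kappa z_1+\cosh2\kappa z_2)^2}=\frac34-\frac{\kappa^2|z|^2}2+O(|z|^4).\tag{23}$$

The core is radially symmetric to second order. Farther out it splits into four diagonal ridges.

For equal $\theta_j$, counting nearest sites gives the following limits of $S_L$.

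| Lattice | Maximum in the perfect lattice | Value at a vacant site |
|---|---|---|
| Chain | 1/2 | 1/2 |
| Square | 3/4 | 3/4 |
| Triangular | 2/3 | 5/6 |
| Honeycomb | 5/6 | 2/3 |
| Simple cubic | 7/8 | 5/6 |
| Face-centred cubic | 5/6 | 11/12 |

The effect of a vacancy is also local. In Theorem 2, removing site $j$ deletes $p_j$ and divides the other weights by $1-p_j$. Wherever the theorem applies to both lattices,

$$\|\rho_x^{\rm vacancy}-\rho_x\|_1=2p_j(x)+O(e^{-cd}),\tag{24}$$

where $p_j$ refers to the lattice before removal. The change is thus confined to the cell of the missing atom and an exponentially decaying layer around it, for any size of the crystal.

**Coherence.** Divide space into small cubic cells $\omega$ of fixed size, placed identically around every site, and let $\rho_{\rm diag}=\sum_\omega1_\omega\rho1_\omega$. Put $\xi=\sum_\omega(\int_\omega u_j^2)^2$, which is independent of $j$. For $\rho=\sum_jp_jP_j$ we have $\mathrm{Tr}\rho_{\rm diag}^2=\xi\sum_jp_j^2+O(\epsilon_d)$. Since dephasing does not increase trace distance, the linear coherence obeys

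$$C_L:=S_L(\rho_{\rm diag})-S_L(\rho_x)=(1-\xi)\big[1-S_L(\rho_x)\big],\tag{25}$$

within the errors of the two theorems. This proves the mirror relation of [1], without assuming a uniform diagonal.

## 4. Conclusions

For well-separated atoms, the local density matrix of the exact many-electron state is a mixture of atomic ground states with the weights (12). The local entropy therefore measures the uncertainty about which atom has lost the electron found at the chosen point. This determines the location, height and shape of the islands for any pattern of vacancies, from a single atomic orbital and the geometry. For fixed $N$ the result is the same for the nodeless state and for all low-lying fermionic spin states.

The scope of the results is as follows. They concern exact conditional waves in free space, and give neither a numerical value of $d_0$ nor an error bound for TDQMC itself. Independence of $N$ is proved for the nodeless state with finite-range repulsion, and the von Neumann estimate is proved for fixed $N$. Extending Theorem 2 to fermions, and following the islands to small spacings, remain open. Eqs. (22)–(25) provide exact limits against which guide-wave calculations with many electrons can be tested.

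**References**

[1] I. P. Christov, *Entanglement islands in 1D and 2D lattices with defects*, arXiv preprint (May 2025).

[2] I. P. Christov, *Local entanglement of electrons in 1D hydrogen molecule*, arXiv:2308.01708.

[3] I. P. Christov, *Statistics of marginal wavefunctions as a real-space diagnostic of quantum entanglement*, arXiv:2605.01728.

[4] I. P. Christov, *Where entanglement becomes information: spatial maps of the entanglement entropy*, arXiv:2612.26532.

[5] D. G. Tempel, T. J. Martínez and N. T. Maitra, arXiv:0812.1247; N. Helbig, I. V. Tokatly and A. Rubio, arXiv:0908.0710.

[6] L. P. Gor'kov and L. P. Pitaevskii, Sov. Phys. Dokl. 8, 788 (1964); C. Herring and M. Flicker, Phys. Rev. 134, A362 (1964).

[7] E. H. Lieb and B. Simon, Adv. Appl. Math. 1, 324 (1980); Y. Goto, arXiv:2609.08257.

[8] F. L. Hirshfeld, Theor. Chim. Acta 44, 129 (1977).

[9] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A 16, 1782 (1977); P. Deift, W. Hunziker, B. Simon and E. Vock, Commun. Math. Phys. 64, 1 (1978).

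[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, arXiv:cond-mat/0403240; R. Fernández, J. Fröhlich and D. Ueltschi, arXiv:math-ph/0509060; D. A. Yarotsky, Commun. Math. Phys. 261, 799 (2006).

[11] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.

[12] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3; M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Secs. XIII.5 and XIII.12.

[13] Q. Han and F. Lin, *Elliptic Partial Differential Equations*, 2nd ed. (AMS, 2011), Theorem 4.1.

[14] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information* (Cambridge University Press, 2000), Chs. 9 and 11.
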